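\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{A Short Proof of the Recovery Condition of Generalized Orthogonal Matching Pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Generalized orthogonal matching pursuit (gOMP) reconstructs a sparse signal by selecting $N$ columns of the sensing matrix at a time. Wang, Kwon, and Shim proved that it recovers every $K$-sparse signal within $K$ iterations if $\delta_{NK}<\frac{\sqrt N}{\sqrt K+3\sqrt N}$ ($K>1$) or $\delta_2<\frac12$ ($K=1$). In this paper, we derive their theorem from two one-line estimates, which cover every iteration and every $N$ at once. The key step is to split off one small entry of the error vector. The proof is self-contained, involves no projection matrix or pseudoinverse, and works under the weaker condition $\delta_{NK}<\frac{\sqrt N}{\sqrt K+\sqrt N+1}$. A short variant shows that $\delta_{NK}<\sqrt{N/(K+N)}$ is enough when $N,K>1$.
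\end{abstract}

\section{Introduction}

Compressive sensing asks for the reconstruction of a $K$-sparse vector $\bx\in\mathbb R^n$, that is, one with at most $K$ nonzero entries, from the measurements
\begin{equation}
\by=\bPhi\bx,
\end{equation}
where $\bPhi$ is an $m\times n$ sensing matrix and typically $m<n$. Guarantees for this task are commonly stated through the \emph{restricted isometry property} (RIP) \cite{CT}. The \emph{isometry constant} $\delta_s$ is the least $\delta\ge0$ such that
\begin{equation}\label{eq:rip}
(1-\delta)\|\bv\|_2^2\le\|\bPhi\bv\|_2^2\le(1+\delta)\|\bv\|_2^2
\end{equation}
for all $s$-sparse $\bv$.

Orthogonal matching pursuit (OMP) \cite{TG} builds up the support of $\bx$ one index at a time. The gOMP \cite{WKS}, also studied by Liu and Temlyakov \cite{LT}, takes $N$ indices at a time. The main theorem of Wang, Kwon, and Shim \cite[Theorem 3.8]{WKS} states that, for $N\le\min\{K,m/K\}$, the gOMP recovers every $K$-sparse vector in at most $K$ iterations if
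\begin{equation}\label{eq:wks}
\begin{aligned}
\delta_{NK}&<\frac{\sqrt N}{\sqrt K+3\sqrt N}&&\text{for }K>1,\\
\delta_2&<\tfrac12&&\text{for }K=1.
\end{aligned}
\end{equation}
Their proof has one argument for the first iteration and another for the later ones. The latter rests on two lemmas that expand a projection matrix and estimate the resulting terms. The case $N=1$ is taken from a separate paper \cite{WKSnear}.

Several authors have revisited this result. Satpathi, Das, and Chakraborty \cite[Theorem 1]{SDC} replaced the $3$ in \eqref{eq:wks} by $2$. They keep one of the two lemmas of \cite{WKS} and replace the other using an RIP for projected matrices. Shen \emph{et al.} \cite{SLPL} lowered the $3$ to $1.27$, as reported in \cite{WZLT}. Other results assume the RIP of order $NK+1$. At that order, a short argument gives the bound $\sqrt N/(\sqrt K+\sqrt N)$ \cite[Theorem 2]{SDC}. The sharp bound $\sqrt{N/(K+N)}$ was found by Mo \cite{Mo} for $N=1$, and by Wen \emph{et al.} \cite{WZLT} and Chen and Ge \cite{CG} in general. These conditions involve one more column than \eqref{eq:wks}, so they do not contain it as a special case.

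Our starting point is the short argument of \cite[Theorem 2]{SDC}, which is the closest earlier work. We observe that its extra column can be removed by a single triangle inequality. This leads to two results.
\begin{itemize}
\item We prove the theorem of \cite{WKS} in full, with a better constant, directly from \eqref{eq:rip} (Theorem \ref{thm:main}). The first iteration and the case $N=1$ need no separate treatment.
\item As a by-product, we obtain the sharp bound of \cite{Mo,WZLT,CG} in a few more lines, and lower its order to $NK$ when $N,K>1$ (Theorem \ref{thm:sharp}).
\end{itemize}

Section II recalls the algorithm. The proof of the main theorem occupies Sections III-A and III-B, and the by-product is given in Section III-C. Section IV concludes.

Our notation follows \cite{WKS}. A prime denotes transposition. For an index set $D$, the subvector $\bv_D$ and the submatrix $\bPhi_D$ keep the entries and the columns indexed by $D$. We write $T-D$ for set difference, $\|\bv\|_0$ for the number of nonzero entries of $\bv$, and $\be_i$ for the $i$-th coordinate vector. Throughout, $T$ is a fixed set of exactly $K$ indices containing the support of $\bx$.

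\section{gOMP Algorithm}

Table \ref{tab:gomp} describes the algorithm. Ties may be broken in any way. Since we study exact recovery, the stopping threshold for the residual is zero. We assume $N\le\min\{K,m/K\}$ as in \cite{WKS}, so the iteration limit $\min\{K,m/N\}$ used there equals $K$.

\begin{table}[t]
\centering
\caption{The gOMP Algorithm}\label{tab:gomp}
\begin{tabular}{lp{6.2cm}}
\hline
\textbf{Input}&$\by$, $\bPhi$, $K$, $N$.\\
\textbf{Initialize}&$k=0$, $\Lambda^0=\emptyset$, $\hat\bx^0=\mathbf0$, $\br^0=\by$.\\
\hline
\textbf{While}&$\br^k\ne\mathbf0$ and $k<K$:\\
&Let $W$ index $N$ entries of $\bPhi'\br^k$ of largest magnitude.\\
&Set $\Lambda^{k+1}=\Lambda^k\cup W$.\\
&Let $\hat\bx^{k+1}$ minimize $\|\by-\bPhi\bv\|_2$ over vectors $\bv$ supported in $\Lambda^{k+1}$.\\
&Set $\br^{k+1}=\by-\bPhi\hat\bx^{k+1}$ and increase $k$ by one.\\
\textbf{Output}&$\hat\bx^k$.\\
\hline
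\end{tabular}
\end{table}

The normal equations of the least squares step say that
\begin{equation}\label{eq:normal}
\bPhi'\br^k\ \text{vanishes on}\ \Lambda^k.
\end{equation}
We call the $(k+1)$-th iteration a \emph{success} if $W$ contains an index of $T-\Lambda^k$. A successful iteration adds at most $N-1$ indices outside $T$. Hence, after $k<K$ successes,
\begin{equation}\label{eq:count}
|T\cup\Lambda^k|\le K+(N-1)k\le NK-N+1.
\end{equation}

\section{RIP based Analysis of Exact Recovery}

We need one standard consequence of the RIP \cite{CT}, whose proof we include.

\begin{lemma}\label{lem:rip}
If $\bv$ vanishes on $W$ and $\|\bv\|_0+|W|\le s$, then $\|\bPhi_W'\bPhi\bv\|_2\le\delta_s\|\bv\|_2$.
\end{lemma}

\begin{IEEEproof}
Let $D$ be the union of $W$ and the support of $\bv$. By \eqref{eq:rip}, the symmetric matrix $\bPhi_D'\bPhi_D-\mathbf I$ has its eigenvalues in $[-\delta_s,\delta_s]$, so its norm is at most $\delta_s$. The vector $\bPhi_W'\bPhi\bv$ is a subvector of $(\bPhi_D'\bPhi_D-\mathbf I)\bv_D$.
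\end{IEEEproof}

\subsection{Condition for Success in Any Iteration}

\begin{theorem}\label{thm:step}
Assume that
\begin{equation}\label{eq:cond}
\begin{aligned}
\delta_{NK}&<\frac{\sqrt N}{\sqrt K+\sqrt N+1}&&\text{for }K>1,\\
\delta_2&<\tfrac12&&\text{for }K=1.
\end{aligned}
\end{equation}
If the first $k$ iterations ($0\le k<K$) are successes and $\hat\bx^k\ne\bx$, then the $(k+1)$-th iteration is performed and is a success.
\end{theorem}

The proof bounds the largest correlation on $T$ from below and then, supposing that the iteration fails, from above.

\begin{IEEEproof}
Let $\delta$ be the isometry constant in \eqref{eq:cond}. Put
\[
\bu=\frac{\bx-\hat\bx^k}{\|\bx-\hat\bx^k\|_2},\quad
\bh=\bPhi'\bPhi\bu,\quad
\beta=\max_{j\in T}|h_j|.
\]
The unit vector $\bu$ is supported in $S=T\cup\Lambda^k$. The vector $\bh$ is a positive multiple of $\bPhi'\br^k$, so it vanishes on $\Lambda^k$ by \eqref{eq:normal}. Since $|S|\le NK$ by \eqref{eq:count},
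\begin{equation}\label{eq:lower}
1-\delta\le\|\bPhi\bu\|_2^2=\langle\bu_T,\bh_T\rangle\le\sqrt K\,\beta.
\end{equation}
Thus $\beta>0$, so $\br^k\ne\mathbf0$, and $\beta$ is attained in $T-\Lambda^k$.

Suppose that the selected set $W$ misses $T-\Lambda^k$. Then $|h_j|\ge\beta>0$ for all $j\in W$. Hence $W$ also misses $\Lambda^k$, and so it is disjoint from $S$.

Choose $i\in T$ with $|u_i|\le1/\sqrt K$, and write $\bu=\bv+u_i\be_i$ with $v_i=0$. By \eqref{eq:count}, $\|\bv\|_0+|W|\le NK$. Also $1+|W|\le\max\{NK,2\}$. Lemma \ref{lem:rip} therefore applies to both $\bv$ and $\be_i$, and gives
\begin{equation}\label{eq:upper}
\sqrt N\,\beta\le\|\bPhi_W'\bPhi\bu\|_2\le\delta\Big(\|\bv\|_2+\frac1{\sqrt K}\Big).
\end{equation}
As $\|\bv\|_2\le1$, \eqref{eq:lower} and \eqref{eq:upper} yield
\[
\sqrt N\,(1-\delta)\le(\sqrt K+1)\,\delta.
\]
When $K=1$ we have $N=1$ and $\bv=\mathbf0$, and they yield $1-\delta\le\delta$. In either case \eqref{eq:cond} is contradicted.
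\end{IEEEproof}

\subsection{Overall Recovery Condition}

\begin{theorem}[Sufficient condition of gOMP]\label{thm:main}
Let $N\le\min\{K,m/K\}$. Under \eqref{eq:cond}, and in particular under \eqref{eq:wks}, the gOMP recovers every $K$-sparse vector $\bx$ from $\by=\bPhi\bx$ in at most $K$ iterations.
\end{theorem}

\begin{IEEEproof}
If $\hat\bx^k=\bx$ for some $k<K$, then $\br^k=\mathbf0$ and the algorithm stops with output $\bx$. Otherwise, Theorem \ref{thm:step} gives $K$ successes, so $T\subseteq\Lambda^K$. The least squares step then gives $\bPhi(\bx-\hat\bx^K)=\mathbf0$. Since $\bx-\hat\bx^K$ is $NK$-sparse and $\delta_{NK}<1$, we get $\hat\bx^K=\bx$. Finally, \eqref{eq:wks} implies \eqref{eq:cond} because $1\le2\sqrt N$.
\end{IEEEproof}

This completes the proof of the theorem of \cite{WKS}.

\begin{remark}[Comparison with earlier proofs]
The idea of viewing the residual as the image of a vector supported in $T\cup\Lambda^k$, and a lower bound of the form \eqref{eq:lower}, come from \cite[Theorem 2]{SDC}; see also \cite{CG}. There, Lemma \ref{lem:rip} is applied to the whole of $\bu$, which costs order $NK+1$.

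The proofs of order $NK$ in \cite{WKS} and \cite[Theorem 1]{SDC} instead cut the error into its parts on $T-\Lambda^k$ and on $\Lambda^k$. The second part must then be estimated through a pseudoinverse. Moreover, this cut saves nothing when $k=0$, so for $N=1$ another argument is still needed to reach order $K$.

Our contribution is the cut $\bu=\bv+u_i\be_i$ in \eqref{eq:upper}. Its second part is small by the pigeonhole principle, and it is available for every $k$ and $N$. As far as we recall, subvectors with $K-1$ entries also underlie the order $K$ analysis of the OMP in \cite{WKSnear}.
\end{remark}

\begin{remark}[Size of the constant]
The bound \eqref{eq:cond} is at least as large as the bound $\sqrt N/(\sqrt K+2\sqrt N)$ of \cite{SDC}, and is larger when $N>1$. For $N=1$ it equals $1/(\sqrt K+2)$, somewhat below the bound $\sqrt{K-1}/(\sqrt{K-1}+K)$ of \cite{WKSnear}.
\end{remark}

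\subsection{Sharp Condition for Success in Every Iteration}

This subsection is not needed for Theorem \ref{thm:main}. It shows what the same setup gives when the correlations on $S$ and on $W$ are estimated together. We use the RIP in the operator form familiar from the analysis of thresholding algorithms \cite{Fou}.

\begin{theorem}\label{thm:sharp}
Let $K>1$ and $s=\max\{NK,K+1\}$. The conclusions of Theorems \ref{thm:step} and \ref{thm:main} also hold if
\begin{equation}\label{eq:sharp}
\delta_s<\sqrt{\frac N{K+N}}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
Take $\delta=\delta_s$ in the first two paragraphs of the proof of Theorem \ref{thm:step}. A failure gives a set $W$ of $N$ indices, disjoint from $S$, on which $|h_j|\ge\beta$. Let $p=|T-\Lambda^k|\ge1$. Then $k\le K-p$, so
\[
|S|+N\le Nk+p+N\le NK+1-(N-1)(p-1).
\]
The right side is at most $s$ unless $p=1<N$. In that case let $V$ be $W$ with one index removed, and otherwise let $V=W$. In both cases $D=S\cup V$ has at most $s$ elements. Also $p/|V|\le K/N$, because $1/(N-1)\le2/N$ for $N>1$.

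Put $a=\|\bu_S-\bh_S\|_2$ and $b=\|\bh_V\|_2$. The norm bound in the proof of Lemma \ref{lem:rip} gives
\[
a^2+b^2=\|(\bPhi_D'\bPhi_D-\mathbf I)\bu_D\|_2^2\le\delta^2.
\]
Since $\|\bh_S\|_2\le\sqrt p\,\beta\le\sqrt{K/N}\,b$, the triangle and Cauchy--Schwarz inequalities give
\[
1=\|\bu_S\|_2\le a+\sqrt{K/N}\,b\le\sqrt{1+K/N}\;\delta,
\]
contradicting \eqref{eq:sharp}. Recovery follows as in Theorem \ref{thm:main}.
\end{IEEEproof}

\begin{remark}[Sharpness]
For $N=1$, Theorem \ref{thm:sharp} is the result of Mo \cite{Mo}. For $N>1$, it is the noiseless result of \cite{WZLT,CG} with $\delta_{NK}$ in place of $\delta_{NK+1}$. Chen and Ge \cite{CG} give a matrix with $\delta_{NK+1}=\sqrt{N/(K+N)}$ for which the first iteration can fail. Since $\delta_s\le\delta_{NK+1}$, no larger constant in \eqref{eq:sharp} guarantees that every iteration succeeds. For $N>1$, we do not claim that this constant is the best possible for recovery itself.
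\end{remark}

\section{Conclusion}

We have derived the recovery theorem for the gOMP from the two inequalities \eqref{eq:lower} and \eqref{eq:upper}. Splitting off one small entry of the error keeps the order of the isometry constant at $NK$. It replaces the projection estimates, the separate analysis of the first iteration, and the outside result for the OMP used in the original proof, and it also improves the constant.

\end{document}
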